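\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\title{Polynomial Ergodic Averages Along Arbitrary Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the sequences of intervals along which polynomial ergodic averages converge almost everywhere. The criterion is a pair of cone conditions and depends only on the degree $d$. If it holds, the averages converge for every $f\in L^p$, $p>1$. If it fails, they are strongly sweeping out. For the intervals $(N,N+N^c]$ we prove variational and jump estimates for every $0<c<1$ and every set of starting times that permits convergence. This removes the restriction $c>(d-1)/d$ of Fragkos, Mousavi and Stokolosa, which they had suggested might be sharp.
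\end{abstract}
\maketitle

\section{Introduction}

Bourgain proved that the averages of $f(T^{P(n)}x)$ over $1\le n\le H$ converge almost everywhere when $f\in L^p$, $p>1$ \cite{B}. Variational and jump inequalities are now known in the same range \cite{MST,MSZ}. For Birkhoff's averages one also knows exactly how far the interval of summation may be moved. Bellow, Jones and Rosenblatt \cite{BJR}, building on Nagel and Stein \cite{NS}, showed that convergence is equivalent to a geometric cone condition; see also \cite{AR}. We prove the corresponding theorem for polynomial orbits.

Let $(X,\mathcal B,\mu,T)$ be an invertible measure-preserving probability system, and let $P\in\Z[t]$ have degree $d\ge1$. A \emph{window} is an interval $I=(N,N+H]$ with integers $N\ge0$ and $H\ge1$. We put
\[
A_If(x):=\frac1H\sum_{h=1}^Hf\bigl(T^{P(N+h)}x\bigr),\qquad A_N^{P,c}:=A_{(N,N+\lfloor N^c\rfloor]}.
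\]
A sequence of such averages is \emph{strongly sweeping out} if, for every aperiodic transformation of a standard probability space, there are sets $E$ of arbitrarily small measure for which the averages of $\mathbf 1_E$ have upper limit $1$ and lower limit $0$ almost everywhere.

The closest earlier work is that of Fragkos, Mousavi and Stokolosa \cite{FMS}. They proved $\rho$-variational estimates for $A_N^{P,c}$ on $L^p$, for $\rho>2$ and $1<p<\infty$, when $N$ runs through $\{\lambda^{\lambda^k}\}$ and $c>(d-1)/d$. They suggested that this range of $c$ may be sharp. They also proved strong sweeping out along sequences with $\log N_{k+1}/\log N_k\to1$, and asked which windows and starting times admit a pointwise theorem.

Our first result shows that there is no restriction on $c$, and it identifies the permissible starting times. The variation $\cV^\rho$ and the jump count $\mathcal J_\tau$ are defined in Section~2.

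\begin{theorem}\label{t:power}
Let $0<c<1$ and let $\cN\subseteq\N$ be infinite. Consider the condition
\begin{equation}\label{e:S}
\begin{gathered}
\text{there is $W$ such that, for every $Y\ge2$, the set $\cN\cap[Y,Y^2]$}\\
\text{is covered by $W$ intervals of the form $[M,M+M^c]$.}
\end{gathered}
\end{equation}
If \eqref{e:S} holds, then for $1<p<\infty$ and $\rho>2$,
\[
\bigl\|\cV^\rho(A_N^{P,c}f:N\in\cN)\bigr\|_{p}+\sup_{\tau>0}\bigl\|\tau\mathcal J_\tau(A_N^{P,c}f:N\in\cN)^{1/2}\bigr\|_{p}\lesssim\|f\|_{p}.
\]
If \eqref{e:S} fails, then $(A_N^{P,c})_{N\in\cN}$ is strongly sweeping out.
\end{theorem}

This contains both of the results of \cite{FMS} just quoted. The range of $p$ cannot be enlarged, since by \cite{FMS} convergence in $L^1$ fails for $P(t)=t^d$, $d\ge2$, along every infinite $\cN$.

We turn to arbitrary windows. A family of real intervals satisfies the \emph{cone condition} if there is $W$ such that, for every $s>0$, its members of length at most $s$ can be covered by $W$ intervals of length $s$. This is a restatement of the condition in \cite{BJR}. Given a family $\cI$ of windows, let
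\[
\cI^{[d]}:=\bigl\{(N^d,(N+H)^d]:(N,N+H]\in\cI\bigr\},\quad
\cI^\flat:=\bigl\{(N,N+H]\in\cI:H^2\le N\bigr\}.
\]
We call $\cI$ \emph{$d$-admissible} if both $\cI^{[d]}$ and $\cI^\flat$ satisfy the cone condition.

\begin{theorem}\label{t:general}
Let $(I_j)$ be any sequence of windows with $|I_j|\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $\{I_j\}$ is $d$-admissible and $f\in L^p(X)$, $1<p<\infty$. Then $\|\sup_j|A_{I_j}f|\|_p\lesssim\|f\|_p$, and $A_{I_j}f$ converges almost everywhere to $\lim_{H\to\infty}A_{(0,H]}f$.
\item[(b)] If $\{I_j\}$ is not $d$-admissible, then $(A_{I_j})$ is strongly sweeping out.
\end{enumerate}
\end{theorem}

For $d=1$, admissibility is the cone condition of \cite{BJR}. That condition implies $d$-admissibility for every $d$ (Lemma~\ref{l:cone}). So windows that are good for Birkhoff's theorem are good for Bourgain's. The converse is false. For a positive integer $b$, take the windows with
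\[
N=2^{4^j+2^i},\qquad H=2^{-b2^i}N,\qquad 1\le i\le j,\quad j\text{ large}.
\]
None of them lies in $\cI^\flat$. Their $d$-th powers have left endpoint $2^{d4^j+d2^i}$ and length comparable to $2^{d4^j+(d-b)2^i}$, so the family is $d$-admissible exactly when $d>b$. The condition on $\cI^\flat$ is also needed: for $d\ge2$, the windows $(2^{2^j},2^{2^j}+j]$ violate it and satisfy the other one.

A variational estimate requires some control on the order of the windows, since a sequence may alternate between two of them many times. We prove it when the length depends regularly on the starting time.

\begin{theorem}\label{t:var}
Let $\cN\subseteq\N$. Let $H\colon\cN\to\N$ be nondecreasing, with $H(N)\le N$ and with $H(N')\le CH(N)$ whenever $N,N'\in\cN$ and $N\le N'\le2N$. Suppose that the windows $I_N=(N,N+H(N)]$ form a $d$-admissible family. Then the estimate of Theorem~\ref{t:power} holds for $(A_{I_N})_{N\in\cN}$, for all $1<p<\infty$ and $\rho>2$.
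\end{theorem}

We do not decide whether the doubling hypothesis on $H$ can be dropped.

Let us outline the proofs. The argument of \cite{FMS} approximates the multiplier on major arcs and applies the seminorm Ionescu--Wainger theorem of \cite{KMSZ}. For very short windows the usual major arc approximation breaks down. We use only the location of the frequencies at which a short average differs from a long one. For windows in different dyadic ranges, these frequencies lie in almost disjoint Ionescu--Wainger annuli, and this gives a square function estimate on $L^2$. We reach $L^p$ by the positivity bootstrap of Nagel, Stein and Wainger \cite{NSW}; see also \cite{DR}. The windows within one dyadic range form a tree of bounded width. We lift them to the moment curve and induct on the width, in analogy with lacunary sets of finite order \cite{SS}. For divergence, we find one irrational rotation along which the orbit over each of finitely many windows is almost constant, and these constants almost fill the circle.

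Section~2 sets up notation and states the results we quote. Section~3 proves the estimates on trees. Section~4 deduces the positive results, and Section~5 proves sweeping out.

\section{Notation}

\subsection{General conventions}
Sums and averages $\EE$ over an interval run over its integers. We write $e(x)=e^{2\pi ix}$ and $t_k=2^k$, and $\|x\|_\TT$ is the distance from $x$ to $\Z$. Implicit constants may depend on $P$, on the exponents, and on the constants in the hypotheses. The letter $\delta$ denotes a positive constant that may decrease from line to line.

A collection of intervals has \emph{overlap} at most $\Lambda$ if no point lies in more than $\Lambda$ of them. A finite such collection splits greedily into $\Lambda$ collections of pairwise disjoint intervals. If the $v_k$ are distinct powers of $2$, then
\begin{equation}\label{e:overlap}
[u_k,v_k]\text{ have overlap }O(1)\ \Longrightarrow\ [2^{-r}u_k,2^rv_k]\text{ have overlap }O(1+r).
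\end{equation}
Indeed, if $y$ lies in the enlarged interval, then $2^{-r}y\le v_k\le2^ry$ or $2^ry\in[u_k,v_k]$.

\subsection{Fourier transforms and exponential sums}
Let $\Gamma\colon\Z\to\Z^D$ be either $P$, with $D=1$, or the moment curve $\gamma(n)=(n,\dots,n^d)$, with $D=d$. For an interval $J=(N,N+H]$ with integer endpoints and $f\colon\Z^D\to\mathbb C$, we write
\[
A_Jf(x)=\EE_{n\in J}f(x+\Gamma(n)),\qquad m_J(\xi)=\EE_{n\in J}e(\xi\cdot\Gamma(n)).
\]
Thus $\widehat{A_Jf}=m_J\widehat f$, where $\widehat f(\xi)=\sum_xf(x)e(-x\cdot\xi)$. We identify a symbol with its multiplier operator. Calder\'on's principle \cite{C} transfers maximal and square function bounds from $\Z^D$ to any measure-preserving $\Z^D$-action. In particular, bounds for $\gamma$ imply bounds for $P=\sum a_it^i$, by using the transformations $T^{a_1},\dots,T^{a_d}$.

Put $\phi=\xi\cdot\Gamma$. We say that $\xi$ is \emph{$K$-major on $J$} if some integer $1\le q\le K$ satisfies
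\[
\bigl\|q\,\phi^{(i)}(N)/i!\bigr\|_\TT\le KH^{-i},\qquad1\le i\le d.
\]
By Taylor's formula, $\xi$ is then $O(K)$-major on $(N',N'+H']$ whenever $|N'-N|\le4H$ and $H'\le4H$. Weyl's inequality, in the form \cite[Proposition~4.3]{GT}, gives
\begin{equation}\label{e:weyl}
|m_J(\xi)|\lesssim K^{-\delta}\qquad\text{if $\xi$ is not $K$-major on $J$}.
\end{equation}
We call $f$ \emph{$K$-minor} for a collection of intervals if $\widehat f$ vanishes at almost every $\xi$ that is $K$-major on at least one of them.

For $\theta\in(\mathbb Q/\Z)^D$ with least denominator $q$, let $G(\theta)=\EE_{n\in(0,q]}e(\theta\cdot\Gamma(n))$. Applying \eqref{e:weyl} on a long interval gives $|G(\theta)|\lesssim q^{-\delta}$. If $\beta\in\R^D$ and $\psi=\beta\cdot\Gamma$, then splitting $J$ into blocks of length $q$ gives
\begin{equation}\label{e:major}
m_J(\theta+\beta)=\frac{G(\theta)}{|J|}\int_Je(\psi(y))\,dy+O\Bigl(\frac q{|J|}+q\sup_J|\psi'|\Bigr).
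\end{equation}

\subsection{Variational seminorms}
For a sequence $(a_N)$, let $\cV^\rho(a_N)$ be the supremum of $(\sum_j|a_{N_{j+1}}-a_{N_j}|^\rho)^{1/\rho}$ over increasing sequences $(N_j)$. Let $\mathcal J_\tau(a_N)$ be the supremum of the $n$ for which there are $N_1<N_1'\le\dots\le N_n<N_n'$ with $|a_{N_j'}-a_{N_j}|\ge\tau$ for every $j$.

Mirek, Stein and Zorin-Kranich \cite[Section~1]{MSZ} prove that the averages $A_{(-t,t)}f$, $t\ge1$, satisfy the maximal, $\rho$-variational and jump inequalities for $1<p<\infty$ and $\rho>2$. This holds for any polynomial map, both on $\Z^D$ and on measure-preserving systems, with constants depending on the map only through its degree.

We also use the Rademacher--Menshov inequality in the form of \cite{LL,MT}:
\begin{equation}\label{e:RM}
\cV^2(a_j:0\le j\le2^n)\le\sqrt2\sum_{r=0}^n\Bigl(\sum_{0\le j<2^r}\bigl|a_{(j+1)2^{n-r}}-a_{j2^{n-r}}\bigr|^2\Bigr)^{1/2}.
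\end{equation}

\subsection{Ionescu--Wainger projections}
Fix $\eps>0$, and put $q_L=\max\{L,e^{L^\eps}\}$ for integers $L\ge2$. The Ionescu--Wainger theorem \cite{IW}, as stated in \cite[Theorem~2.1]{MSZ}, provides sets $\mathcal U_L\subset\mathbb Q/\Z$ with the following properties. The set $\mathcal U_L$ contains every fraction with denominator at most $L$, and all its elements have denominator at most $q_L$. If $p$ or $p'$ is an even integer and $\Theta$ is supported in $[-q_L^{-2},q_L^{-2}]$, then
\begin{equation}\label{e:IW}
\Bigl\|\sum_{\theta\in\mathcal U_L}\Theta(\cdot-\theta)\Bigr\|_{\ell^p(\Z)\to\ell^p(\Z)}\lesssim_{p,\eps}(\log L)\,\|\Theta\|_{L^p(\R)\to L^p(\R)}.
\end{equation}
Take a smooth $\eta\colon\R\to[0,1]$ that equals $1$ on $[-1/4,1/4]$ and is supported in $(-1/2,1/2)$. For $u\ge q_L^9$ set
\[
\Pi_{L,u}(\zeta)=\sum_{\theta\in\mathcal U_L}\eta(u(\zeta-\theta)).
\]
Distinct points of $\mathcal U_L$ are at least $q_L^{-2}$ apart, so the summands have disjoint supports.

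\section{Maximal bounds on dyadic trees}

Let $J^*$ be an interval with integer endpoints whose length is a power of $2$. Its \emph{dyadic subintervals} arise by repeated bisection, down to length $1$. A \emph{tree} $\cT$ with top $J^*$ is a set of dyadic subintervals that contains $J^*$ and contains the parent of each of its other members. Its \emph{width} is the largest number of members having the same length. Put $M_\cT f=\max_{J\in\cT}|A_Jf|$.

We prove the next two propositions together, by induction on the width.

\begin{proposition}\label{p:tree}
Let $\Gamma\in\{\gamma,P\}$. Every tree of width at most $W$ satisfies
\begin{align}
\|M_\cT f\|_p&\lesssim_W\|f\|_p,&&1<p<\infty,\label{e:tree1}\\
\|M_\cT f\|_2&\lesssim_WK^{-\delta}\|f\|_2,&&\text{if $f$ is $K$-minor for $\cT$},\label{e:tree2}
\end{align}
where $\delta=\delta(d,W)>0$.
\end{proposition}

For the second proposition, let $k$ range over a finite set of nonnegative integers. Let $\cT_k$ be a tree of width at most $W$ whose top has length $t_k$ and lies in $[-2t_k,2t_k]$. Let $\sigma_k$ be the least length of a member of $\cT_k$. Let $B_k$ be the average over some interval in $[-2t_k,2t_k]$ of length at least $t_k$. We consider two cases.
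\begin{enumerate}
\item[(I)] $\Gamma=\gamma$, and the intervals $[\sigma_k,t_k]$ are pairwise disjoint. Here we put $u_{k,i}=\sigma_k^i$ and $v_{k,i}=t_k^i$ for $1\le i\le d$.
\item[(II)] $\Gamma=P$, the top of $\cT_k$ lies in $[t_k/4,2t_k]$, $\sigma_k\ge t_k^{2/3}$, and the intervals $[u_{k,1},v_{k,1}]:=[\sigma_kt_k^{d-1},t_k^d]$ are pairwise disjoint.
\end{enumerate}
Write
\[
M_kf=\max_{J\in\cT_k}|A_Jf-B_kf|,\qquad Sf=\Bigl(\sum_k(M_kf)^2\Bigr)^{1/2}.
\]

\begin{proposition}\label{p:square}
The following hold in both cases, with constants independent of the set of indices and of the trees.
\begin{enumerate}
\item[(a)] $\|Sf\|_p\lesssim_W\|f\|_p$ for $1<p\le2$.
\item[(b)] $\|Sf\|_2\lesssim_WK^{-\delta}\|f\|_2$ if $f$ is $K$-minor for every $\cT_k$.
\item[(c)] For any choice of $J_k\in\cT_k$ and any $1<p<\infty$,
\[
\Bigl\|\Bigl(\sum_k|A_{J_k}f-B_kf|^2\Bigr)^{1/2}\Bigr\|_p\lesssim_W\|f\|_p.
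\]
\end{enumerate}
\end{proposition}

The first lemma treats a single branch. Its proof adapts Bourgain's $L^2$ argument \cite{B}, with the Rademacher--Menshov treatment of small scales from \cite{MT}.

\begin{lemma}\label{l:chain}
Let $\Gamma=\gamma$. For $j$ in a finite set, let $J_j\subseteq[-2^j,2^j]$ have length $2^j$. If $f$ is $K$-minor for these intervals, then $\|\max_j|A_{J_j}f|\|_2\lesssim K^{-\delta}\|f\|_2$.
\end{lemma}

\begin{proof}
Put $|\beta|_*=\max_i\|\beta_i\|_\TT^{1/i}$. Let $\Sigma_l$ consist of the rational points of $\TT^d$ with least denominator in $[2^l,2^{l+1})$, and let $\omega_l(\xi)=\min_{\theta\in\Sigma_l}|\xi-\theta|_*$. For $j\ge j_0(l):=10(l+1)$ define
\[
E_{l,j}(\xi)=\sum_{\theta\in\Sigma_l}G(\theta)\mathbf 1_{|\xi-\theta|_*\le2^{-j}},
\]
and let $E_{l,j}=0$ for smaller $j$. Put $E_j=\sum_lE_{l,j}$. Two fractions occurring in $E_j$ differ by at least $2^{-j/5}$ in some coordinate, so at most one contributes at any $\xi$. If $E_{l,j}(\xi)\ne0$, then $\xi$ is $O(2^l)$-major on $J_j$.

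We claim that
\begin{equation}\label{e:approx}
|m_{J_j}-E_j|\lesssim2^{-\delta j}+\sum_l2^{-\delta l}\min\{2^j\omega_l,(2^j\omega_l)^{-1}\}^{1/d}.
\end{equation}
We may assume that $j$ is large. If $\xi$ is not $2^{j/20}$-major on $J_j$, then both $m_{J_j}(\xi)$ and $E_j(\xi)$ are $O(2^{-\delta j})$. Otherwise $\xi=\theta+\beta$, where $\theta\in\Sigma_l$ has denominator at most $2^{j/20}$ and $|\beta_i|\lesssim2^{j/20-ij}$. Then $|\beta|_*=\omega_l(\xi)$, and no other fraction contributes to $E_j(\xi)$. The error in \eqref{e:major} is $O(2^{-j/2})$. Put $z=2^j|\beta|_*$. The normalized integral in \eqref{e:major} is $1+O(z)$ if $z\le1$. It is $O(z^{-1/d})$ if $z>1$, by van der Corput's lemma. This proves \eqref{e:approx}.

It follows that $\sum_j|m_{J_j}-E_j|\lesssim1$. Where $\widehat f\ne0$, we have $|m_{J_j}|\lesssim K^{-\delta}$, and $E_{l,j}=0$ unless $2^l\gtrsim K$. Hence $\sum_j|m_{J_j}-E_j|^2\lesssim K^{-\delta}$ there. By Plancherel's theorem and summation over $2^l\gtrsim K$, it remains to prove
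\begin{equation}\label{e:multi}
\Bigl\|\sup_j|E_{l,j}f|\Bigr\|_2\lesssim(l+1)2^{-\delta l}\|f\|_2.
\end{equation}

Let $F_j$ be the indicator of $\{\omega_l\le2^{-j}\}$. Then $E_{l,j}=F_jE_{l,j_0}$ for $j\ge j_0$, and $|E_{l,j_0}|\lesssim2^{-\delta l}$. So it suffices to bound $\sup_{j\ge j_0}|F_jg|$ on $\ell^2$ with constant $O(l+1)$. Put $j_1=10\cdot4^{l+1}$. The $F_j$ are decreasing orthogonal projections, so \eqref{e:RM} handles $j\le j_1$.

For $j>j_1$, let $Q=(2^{l+1})!$, so that $Q^{10}\le2^{j_1}$. Then $F_j=F_j^QF_{j_1}$, where $F_j^Q$ is the indicator of $Q^{-1}\Z^d+\{|\beta|_*\le2^{-j}\}$. Let $D_jg(x)$ be the average of $g(x+Qy)$ over $1\le y_i\le2^{ij}/Q$. For $\xi\in Q^{-1}\Z^d+\beta$ with $|\beta_i|\le1/(2Q)$, summing geometric series gives
\[
|D_j(\xi)-F_j^Q(\xi)|\lesssim\min\{2^j|\beta|_*,(2^j|\beta|_*)^{-1}\}.
\]
Thus $\sum_j|D_j-F_j^Q|^2\lesssim1$. Finally, $\sup_j|D_jg|$ is bounded on $\ell^2$ uniformly in $Q$, by the Hardy--Littlewood theorem in each variable. This proves \eqref{e:multi}.
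\end{proof}

We next localize the frequencies that matter to $M_k$. For $m\ge1$ put $L=2^m$. If $\sigma_k<q_L^{10}$, set $R_{k,m}=1$. Otherwise set
\[
r_{k,i}(\xi)=\Pi_{L,u_{k,i}/L}(\xi_i)-\Pi_{L,Lv_{k,i}}(\xi_i),\qquad
R_{k,m}=1-\prod_{i=1}^D(1-r_{k,i}).
\]

\begin{lemma}\label{l:local}
Assume Proposition~\ref{p:tree} for width $W$. In cases {\rm(I)} and {\rm(II)},
\begin{equation}\label{e:LP}
\Bigl\|\Bigl(\sum_k|R_{k,m}f|^2\Bigr)^{1/2}\Bigr\|_p\lesssim_{p,\eps}2^{\eps m}\|f\|_p,\qquad1<p<\infty.
\end{equation}
Moreover, with $\delta$ independent of $\eps$,
\begin{equation}\label{e:gain}
\|M_kg\|_2\lesssim2^{-\delta m}\|g\|_2\qquad\text{if $\widehat g=0$ on }\{R_{k,m}=1\}.
\end{equation}
\end{lemma}

\begin{proof}
Only $O(\log q_L)=O_\eps(L^\eps)$ indices have $\sigma_k<q_L^{10}$. This follows from disjointness in case (I) and from $t_k\le\sigma_k^{3/2}$ in case (II). Their contribution to \eqref{e:LP} is acceptable, so we discard them.

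For any choice of signs, \eqref{e:overlap} shows that
\[
\sum_k\pm\bigl(\eta(u_{k,i}\zeta/L)-\eta(Lv_{k,i}\zeta)\bigr)
\]
satisfies Mikhlin's condition with constant $O(m)$. By \eqref{e:IW} and interpolation, $\sum_k\pm r_{k,i}$ has norm $O(m^2)$ on every $\ell^p$, $1<p<\infty$. Let $Z\subseteq\{1,\dots,D\}$ be nonempty. Compose these operators over $i\in Z$, with independent signs, and apply Khintchine's inequality for each $i$. This bounds the square function of $\prod_{i\in Z}r_{k_i,i}f$ over all tuples $(k_i)$, and hence over the diagonal tuples, by $O(m^{2D})\|f\|_p$. Expanding the product in $R_{k,m}$ gives \eqref{e:LP}.

For \eqref{e:gain}, we drop $k$ from $t$, $\sigma$, $u$ and $v$. Let $C_0$ be a large constant and put $K=L/C_0$. We may assume $L\ge C_0$, by \eqref{e:tree1}. We may also assume $\sigma\ge q_L^{10}$, since otherwise $g=0$.

\smallskip
\emph{Claim.} Suppose that $R_{k,m}(\xi)\ne1$ and that $\xi$ is $K$-major on some $(N,N+H]\in\cT_k$. Then $\xi=\theta+\beta$, where $\theta$ has denominator at most $L$ and $|\beta_i|\le1/(Lv_i)$ for every $i$.

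\smallskip
Since $R_{k,m}(\xi)\ne1$, no $r_{k,i}(\xi)$ equals $1$. Suppose that $\xi_i$ is within $L/(4u_i)$ of a fraction $\theta_i$ with denominator at most $L$. Then $\Pi_{L,u_i/L}(\xi_i)=1$, so $\Pi_{L,Lv_i}(\xi_i)\ne0$. By the separation of $\mathcal U_L$, we have therefore shown
\begin{equation}\label{e:self}
|\xi_i-\theta_i|\le\frac L{4u_i}\quad\Longrightarrow\quad|\xi_i-\theta_i|\le\frac1{Lv_i}.
\end{equation}
Let $q\le K$ be the integer in the definition of $K$-major.

In case (I) we descend from $i=d$ to $i=1$. Suppose that $|\xi_j-\theta_j|\le L^{-1}t^{-j}$ and $q\theta_j\in\Z$ for all $j>i$. We have $|N|\le2t$ and
\[
\frac{\phi^{(i)}(N)}{i!}=\xi_i+\sum_{j>i}\binom jiN^{j-i}\xi_j.
\]
Hence $\|q\xi_i\|_\TT\le KH^{-i}+O(qL^{-1}t^{-i})\lesssim K\sigma^{-i}$. For large $C_0$, \eqref{e:self} applies with some $\theta_i\in q^{-1}\Z$. This completes the descent.

In case (II), the integers $P_i(N)=P^{(i)}(N)/i!$ satisfy $|P_i(N)|\simeq t^{d-i}$, because $N\simeq t\ge C_0^{10}$. Write $qa_d\xi=a+b$ with $a\in\Z$ and $|b|\le KH^{-d}$. Then $\|bP_i(N)\|_\TT\le|a_d|KH^{-i}$ for $1\le i\le d$. Suppose that $|b|\lesssim KH^{-i-1}t^{i+1-d}$ for some $1\le i<d$, as is true for $i=d-1$. Since $t\le H^{3/2}$ and $K\le H^{1/10}$,
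\[
|bP_i(N)|\lesssim KtH^{-2}\le H^{-2/5}.
\]
For large $C_0$ the left side is less than $1/2$, so it equals $\|bP_i(N)\|_\TT$. Thus $|b|\lesssim KH^{-i}t^{i-d}$. Descending to $i=1$ gives $|b|\lesssim K/u_1$, and \eqref{e:self} applies with $\theta_1=a/(qa_d)$. The claim follows.

\smallskip
Now split $g=g_1+g_2$, where $\widehat g_2$ is the restriction of $\widehat g$ to the frequencies that are $K$-major on some member of $\cT_k$. Then $g_1$ is $K$-minor for $\cT_k$. By considering the top, we see that it is also $c_0K$-minor for the interval defining $B_k$, for some constant $c_0>0$. So \eqref{e:tree2} and \eqref{e:weyl} give $\|M_kg_1\|_2\lesssim K^{-\delta}\|g\|_2$.

Where $\widehat g_2\ne0$, the claim applies, and $\psi=\beta\cdot\Gamma$ satisfies $|\psi'|\lesssim1/(Lt)$ on $[-2t,2t]$. By \eqref{e:major},
\[
|m_J(\xi)-m_{J'}(\xi)|\lesssim\frac{|J'|}{Lt}+\frac L{|J|}\qquad\text{for }J\subseteq J'\subseteq[-2t,2t].
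\]
Apply this to every member of $\cT_k$ other than the top, with $J'$ its parent. Apply it also to the top and to the interval defining $B_k$, with $J'=(-2t,2t]$. By telescoping, $M_kg_2$ is at most the sum of all these $|A_Jg_2-A_{J'}g_2|$. Therefore
\[
\|M_kg_2\|_2\lesssim W\Bigl(\frac1L+\frac L\sigma\Bigr)\|g\|_2\lesssim_WL^{-1}\|g\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:square} for width $W$, given Proposition~\ref{p:tree} for width $W$]
Put $R_{k,0}=0$ and $\Delta_{k,m}=R_{k,m}-R_{k,m-1}$. For each $k$ we have $R_{k,m}=1$ for all large $m$. Hence
\[
Sf\le\sum_{m\ge1}S_mf,\qquad S_mf:=\Bigl(\sum_k(M_k\Delta_{k,m}f)^2\Bigr)^{1/2}.
\]
The symbol $\Delta_{k,m}$ vanishes outside $\{R_{k,m}\ne1\}\cup\{R_{k,m-1}\ne1\}$. So \eqref{e:gain} gives
\[
\|M_k\Delta_{k,m}f\|_2\lesssim2^{-\delta m}\|\Delta_{k,m}f\|_2,
\]
and \eqref{e:LP} then gives
\begin{equation}\label{e:L2}
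\|S_mf\|_2\lesssim2^{(\eps-\delta)m}\|f\|_2.
\end{equation}
Taking $\eps$ small proves (a) for $p=2$. Under the hypothesis of (b), \eqref{e:tree2} and \eqref{e:weyl} also give $\|M_k\Delta_{k,m}f\|_2\lesssim K^{-\delta}\|\Delta_{k,m}f\|_2$. The geometric mean of the two bounds proves (b).

Suppose that (a) is known for an exponent $p_0\le2$. Then the positive operator
\[
\mathcal Mf=\max_k\bigl(M_{\cT_k}|f|+B_k|f|\bigr)\le S|f|+2\max_kB_k|f|
\]
is bounded on $\ell^{p_0}$. Since $\max_kM_kg_k\le\mathcal M(\max_k|g_k|)$, the map $(g_k)\mapsto(M_kg_k)$ is bounded on $\ell^{p_0}(\Z^D;\ell^\infty)$. By \eqref{e:tree1}, it is also bounded on $\ell^{p_1}(\Z^D;\ell^{p_1})$ for every $1<p_1<2$. Linearize the maxima and interpolate, giving the second bound the weight $p_1/2$. As $p_1$ varies, we obtain
\begin{equation}\label{e:vv}
\Bigl\|\Bigl(\sum_k(M_kg_k)^2\Bigr)^{1/2}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_k|g_k|^2\Bigr)^{1/2}\Bigr\|_p,\qquad\frac12<\frac1p<\frac12+\frac1{2p_0}.
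\end{equation}
With \eqref{e:LP}, this gives $\|S_mf\|_p\lesssim2^{\eps m}\|f\|_p$ in the same range. The range is open and $\eps$ is arbitrary. So, for each $p$ in it, interpolation with \eqref{e:L2} gives a bound summable in $m$. Thus (a) holds throughout the range. Iterating from $p_0=2$ proves (a) and \eqref{e:vv} for all $1<p\le2$.

For (c), the operators $A_{J_k}-B_k$ are linear convolution operators. By duality and reflection, \eqref{e:vv} holds for them for all $1<p<\infty$. We conclude by the same interpolation with \eqref{e:L2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tree}]
We induct on $W$, and first take $\Gamma=\gamma$. For $N\in\Z$ we have $\gamma(N+n)=\gamma(N)+U_N\gamma(n)$ with $U_N\in\mathrm{SL}_d(\Z)$. The substitution $g(y)=f(\gamma(N)+U_Ny)$ shows that \eqref{e:tree1} and \eqref{e:tree2} are invariant under integer translations of $\cT$. We may therefore assume that a shortest member of $\cT$ has left endpoint $0$.

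Call this member and its ancestors the \emph{spine}. On the spine, \eqref{e:tree1} follows from the maximal inequality quoted in Section~2.3, and \eqref{e:tree2} is Lemma~\ref{l:chain}. This settles $W=1$.

The remaining members form trees $\cT_k$, where the top of $\cT_k$ is the sibling of the spine interval of length $t_k$. Let $B_k$ be the average over that spine interval. The spine has a member of every length that occurs in $\cT$. Hence each $\cT_k$ has width at most $W-1$, and the intervals $[\sigma_k,t_k]$ have overlap at most $W-1$. Split the indices into $W-1$ classes satisfying (I). Then $M_\cT f$ is at most the maximal function of the spine plus the square functions $Sf$ of these classes. Proposition~\ref{p:square} for width $W-1$ gives \eqref{e:tree2}, and it gives \eqref{e:tree1} for $p\le2$. For $p>2$, interpolate with $\ell^\infty$.

For $\Gamma=P$, \eqref{e:tree1} follows by transference. To transfer \eqref{e:tree2}, let $\mathcal O\subseteq\TT^d$ be the open set of frequencies that are not $K$-major, with respect to $\gamma$, on any member of $\cT$. If $\chi\colon\TT^d\to[0,1]$ is smooth and supported in $\mathcal O$, then $M_\cT\circ\chi$ has norm $O(K^{-\delta})$ on $\ell^2(\Z^d)$. The kernel of $\chi$ is summable, so this bound transfers to $\ell^2(\Z)$, with the symbol $\chi(a_1\xi,\dots,a_d\xi)$. Now let $\chi$ increase to $\mathbf 1_{\mathcal O}$.
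\end{proof}

\section{Pointwise convergence and variational $L^p$ bounds}

We return to the system $(X,\mathcal B,\mu,T)$. For a family $\cI$ of windows and $k\ge2$, let
\[
\cI_k=\{(N,N+H]\in\cI:t_k/4\le N<t_k/2,\ H\le N\}.
\]
We consider only those $k$ for which $\cI_k$ is nonempty, and we let $s_k$ be the least length in $\cI_k$. Every member of $\cI_k$ lies in $J_k^*:=(t_k/4,5t_k/4]$.

We shall use the following consequence of the cone condition. A collection of members with lengths $O(y)$, whose left endpoints are at mutual distance $\gtrsim y$, has $O(1)$ elements.

\begin{lemma}\label{l:geom}
Suppose that $\cI^{[d]}$ satisfies the cone condition.
\begin{enumerate}
\item[(a)] The families $\cI_k$ satisfy the cone condition uniformly in $k$.
\item[(b)] The intervals $[s_kt_k^{d-1},t_k^d]$ have overlap $O(1)$.
\item[(c)] For $0<\kappa<1$, each range $j\le k\le2j$ contains $O_\kappa(1)$ indices with $s_k\le t_k^\kappa$.
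\item[(d)] If $\cI$ is $d$-admissible, then the intervals $[s_k,t_k]$ with $s_k\le t_k^{3/4}$ have overlap $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[t_k/4,t_k]$, the map $x\mapsto x^d$ multiplies distances by a factor comparable to $t_k^{d-1}$. This gives (a).

If $y\in[s_kt_k^{d-1},t_k^d]$, then the $d$-th power of a shortest member of $\cI_k$ has length $O(y)$. For two such indices differing by at least $2$, the left endpoints are at distance $\gtrsim y$. This gives (b).

If $s_k\le t_k^\kappa$ and $j\le k\le dj/(d-1+\kappa)$, then the interval in (b) contains $2^{dj}$. So there are $O(1)$ such $k$, and (c) follows.

For (d), fix $y\ge1$ and consider the relevant $k$ with $s_k\le y\le t_k$. By (c), only $O(1)$ of them have $t_k\le4y^2$. For each of the others, a shortest member of $\cI_k$ has $H^2\le y^2<N$, and so belongs to $\cI^\flat$. These windows have length at most $y$ and start in distinct dyadic ranges beyond $y$. Hence there are $O(1)$ of them.
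\end{proof}

\begin{lemma}\label{l:cone}
A family of windows that satisfies the cone condition is $d$-admissible for every $d$. The family $\{(N,N+\lfloor N^c\rfloor]:N\in\cN\}$ is $d$-admissible if and only if \eqref{e:S} holds.
\end{lemma}

\begin{proof}
Let $\cI$ satisfy the cone condition. Then so does $\cI^\flat$. Consider the windows with $(N+H)^d-N^d\le s$, and put $y=s^{1/d}$. Those with $N\le y$ have $d$-th powers in $[0,2s]$. The others have $H\le y<N$. By Lemma~\ref{l:geom}(b) with $d=1$, they belong to $O(1)$ of the families $\cI_k$. In $\cI_k$ their lengths are $O(st_k^{1-d})$, so they are covered by $O(1)$ intervals of that length in $[t_k/4,t_k]$. The $d$-th powers of these intervals have length $O(s)$. Thus $\cI^{[d]}$ satisfies the cone condition.

For the second assertion, admissibility implies \eqref{e:S} by Lemma~\ref{l:geom}(a) and (c), with $\kappa=c$. Conversely, assume \eqref{e:S}. It suffices to check the cone condition for $s\ge2$. A window of length at most $s$ has $N^c\le2s$. Those with $N\le s$ lie in $[0,2s]$. The range $[s,(2s)^{1/c}]$ is covered by $O(1)$ intervals $[Y,Y^2]$. So the remaining starting times are covered by $O(1)$ intervals $[M,M+M^c]$ with $M^c\le2s$, as required.
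\end{proof}

The next proposition compares short averages with long ones. In it, $B_k$ is either $A_{(0,t_k]}$ for every $k$, or $A_{(-t_k,t_k)}$ for every $k$.

\begin{proposition}\label{p:erg}
Let $\cI$ be $d$-admissible and let $r\ge0$. Let $\cT_k$ be trees with tops $J_k^*$ and width at most $W$, whose members have length at least $2^{-r}s_k$. Then for $1<p\le2$,
\[
\Bigl\|\Bigl(\sum_k\max_{J\in\cT_k}|A_Jf-B_kf|^2\Bigr)^{1/2}\Bigr\|_{L^p(X)}\lesssim_W(1+r)\|f\|_{L^p(X)}.
\]
If each maximum is replaced by a single $J_k\in\cT_k$, the estimate holds for $1<p<\infty$. The sum may be restricted to any subset of the indices.
\end{proposition}

\begin{proof}
We may assume that there are finitely many indices. We split them into $O(1+r)$ classes, each satisfying (I) or (II). Each $k\le12r$ forms a class of type (I) by itself. Among the other indices, those with $s_k\le t_k^{3/4}$ split into $O(1+r)$ classes of type (I), by Lemma~\ref{l:geom}(d) and \eqref{e:overlap}. The rest have $\sigma_k\ge2^{-r}t_k^{3/4}\ge t_k^{2/3}$. They split into $O(1+r)$ classes of type (II), by Lemma~\ref{l:geom}(b) and \eqref{e:overlap}. Apply Proposition~\ref{p:square} and transference to each class.
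\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(a)]
Let $f^*$ be the limit in Bourgain's theorem. For a window with $H>N$,
\[
A_I=(1+N/H)A_{(0,N+H]}-(N/H)A_{(0,N]},
\]
where the last term is absent if $N=0$. Bourgain's theorem then gives the maximal inequality for these windows, and convergence to $f^*$ as $H\to\infty$.

Every other window belongs to some $\cI_k$. Fix $r\ge0$. For $I\in\cI_k$, let $\mathcal D_r(I)$ consist of the dyadic subintervals of $J_k^*$ that meet $I$ and have length $\max\{1,2^{\lfloor\log_2|I|\rfloor-r}\}$. Let $\cT_k^r$ be the smallest tree with top $J_k^*$ that contains $\mathcal D_r(I)$ for all $I\in\cI_k$. Its members have length at least $2^{-r-1}s_k$. A member of length $\ell$ meets a window of $\cI_k$ of length at most $2^{r+1}\ell$. So $\cT_k^r$ has width $O(2^r)$, by Lemma~\ref{l:geom}(a), and Proposition~\ref{p:erg} applies with $B_k=A_{(0,t_k]}$.

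For $I\in\cI_k$ we have $|A_If|\le3\max_{J\in\cT_k^0}A_J|f|$. This proves the maximal inequality for $p\le2$, and interpolation with $L^\infty$ gives the rest.

It now suffices to prove convergence for bounded $f$. In that case
\[
|A_If-B_kf|\le\max_{J\in\cT_k^r}|A_Jf-B_kf|+O(2^{-r}\|f\|_\infty),\qquad I\in\cI_k.
\]
By Proposition~\ref{p:erg}, the maximum tends to $0$ almost everywhere as $k\to\infty$. Also $B_kf\to f^*$ almost everywhere, and $k\to\infty$ as $|I|\to\infty$. Letting $r\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:var}]
Take $B_k=A_{(-t_k,t_k)}$, and let $\cN_k=\cN\cap[t_k/4,t_k/2)$. For $N\in\cN_k$ put $a_N=A_{I_N}f-B_kf$, and set
\[
\alpha_k=\max_{N\in\cN_k}|a_N|+\cV^2(a_N:N\in\cN_k).
\]
Then $\cV^2(a_N:N\in\cN)\lesssim(\sum_k\alpha_k^2)^{1/2}$. The seminorm $\cV^2$ dominates both $\cV^\rho$ and $\tau\mathcal J_\tau^{1/2}$, and $(B_kf)$ satisfies the desired estimates by \cite{MSZ}. So it suffices to prove
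\begin{equation}\label{e:alpha}
\Bigl\|\Bigl(\sum_k\alpha_k^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|f\|_p.
\end{equation}

Let $\ell_k=2^{\lfloor\log_2s_k\rfloor}$. Let $\Omega_k$ be the union of the dyadic subintervals of $J_k^*$ of length $\ell_k$ that meet a member of $\cI_k$. There are $O(1)$ such subintervals, by the doubling hypothesis and Lemma~\ref{l:geom}(a). For fixed $x$, put
\[
\Phi(y)=\sum_{n\in\Omega_k,\ n\le y}\bigl(f(T^{P(n)}x)-B_kf(x)\bigr).
\]
Then $a_N=(\Phi(N+H(N))-\Phi(N))/H(N)$ for $N\in\cN_k$. Both $N$ and $N+H(N)$ are increasing, while $1/H(N)$ is monotone and at most $1/s_k$. Hence $\alpha_k\lesssim s_k^{-1}\cV^2(\Phi)$.

Let $\mathcal E_{k,r}$ consist of the dyadic subintervals of $J_k^*$ of length $2^{-r}\ell_k$ contained in $\Omega_k$. It is empty if $2^r>\ell_k$. By \eqref{e:RM},
\[
\alpha_k\lesssim\sum_{r\ge0}2^{-r}\Bigl(\sum_{J\in\mathcal E_{k,r}}|A_Jf-B_kf|^2\Bigr)^{1/2}.
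\]
For fixed $r$, distribute the intervals of all the $\mathcal E_{k,r}$ among $O(2^r)$ collections, each containing at most one interval for each $k$. An interval and its ancestors form a tree of width $1$. So, by Proposition~\ref{p:erg}, the square function of each collection has $L^p$ norm $O((1+r)\|f\|_p)$. With $p_*=\min\{p,2\}$, we have $\|(\sum_\nu|g_\nu|^2)^{1/2}\|_p\le(\sum_\nu\|g_\nu\|_p^{p_*})^{1/p_*}$. The left side of \eqref{e:alpha} is therefore at most a constant times
\[
\sum_{r\ge0}2^{-r}2^{r/p_*}(1+r)\|f\|_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

Theorem~\ref{t:power} follows from Lemma~\ref{l:cone}, Theorem~\ref{t:var} with $H(N)=\lfloor N^c\rfloor$, and Theorem~\ref{t:general}(b), which is proved in the next section.

\begin{remark}
If $\cI$ itself satisfies the cone condition, then all the intervals $[s_k,t_k]$ together have bounded overlap, by Lemma~\ref{l:geom}(b) with $d=1$. Only case (I) is then needed. So the estimate in Theorem~\ref{t:power} also holds for $T_1^{P_1(n)}\cdots T_m^{P_m(n)}$ with commuting $T_i$, with constants independent of the coefficients of the polynomials.
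\end{remark}

\section{Failure of pointwise convergence along inadmissible windows}

Throughout this section, $\cI=\{I_j\}$ is not $d$-admissible. Suppose that a family fails the cone condition. Then for every $n$ there are $s>0$ and $n$ members with lengths at most $s$ and mutual distances at least $ns$. Otherwise, maximal separated subfamilies would give the required coverings.

\begin{lemma}\label{l:rot}
For every $\eps>0$ and every $j_0$ there are an irrational $\xi$ and a finite set $F$ of indices $j\ge j_0$ with the following property. For each $\theta\in\TT$, some $j\in F$ satisfies $\|\xi P(y)-\theta\|_\TT<\eps$ for all integers $y\in I_j$.
\end{lemma}

\begin{proof}
It is enough to find a real $\xi$ that works for $\eps/2$, and then perturb it. Below, $n$ is large in terms of $\eps$ and $j_0$.

Suppose first that $\cI^{[d]}$ fails the cone condition. Take $n$ windows whose $d$-th powers have lengths at most $s$ and mutual distances at least $ns$. For large $y,y'$ we have $|P(y)-P(y')|\simeq|y^d-y'^d|$. Discard the boundedly many windows with a small left endpoint or with index less than $j_0$. There remain $n'\ge n/2$ windows, with left endpoints $N_i$. The points $x_i=P(N_i)$ have mutual distances $\gtrsim ns$, and $P(y)=x_i+O(s)$ on the $i$-th window.

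Choose $\xi$ uniformly at random in $[0,n^{-1/2}s^{-1}]$. Expanding the square gives
\[
\EE_\xi\Bigl|\frac1{n'}\sum_ie(h\xi x_i)\Bigr|^2\lesssim n^{-1/2}\qquad\text{for every integer }h\ge1.
\]
By the Erd\H os--Tur\'an inequality, there is a $\xi$ for which the points $\xi x_i$ are $\eps/4$-dense in $\TT$. On the $i$-th window, $\xi P(y)=\xi x_i+O(n^{-1/2})$. This proves the lemma in the first case.

Now suppose that $\cI^{[d]}$ satisfies the cone condition and $\cI^\flat$ does not. Take $n$ members of $\cI^\flat$ with lengths at most $s$ and mutual distances at least $ns$. Necessarily $s\ge1$, and all but one of them have $N\ge ns$. By Lemma~\ref{l:geom}(a) and (c), each range $Y\le N\le Y^{d+1}$ with $Y\ge2$ contains the left endpoints of $O(1)$ of them. Fix an integer $R>4/\eps$. Since $n$ is large, we can select $R$ of these windows, with indices at least $j_0$, whose left endpoints satisfy
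\[
N_1\ge(ns)^{d+1},\qquad N_{i+1}\ge N_i^{d+1}.
\]

We choose the frequency recursively; compare \cite[Section~5]{FMS}. Put $\xi_0=0$. Given $\xi_{i-1}$, take $b_i\in\Z$ with $|b_i/N_i-\xi_{i-1}|\le1/N_i$. Then take $|\beta_i|\le1/|P(N_i)|$ so that $\xi_i=b_i/N_i+\beta_i$ satisfies $\xi_iP(N_i)\equiv i/R\pmod1$. Let $\xi=\xi_R$. We have $|b_i/N_i|\lesssim1/N_1$ for all $i$, and $|\xi-\xi_i|\lesssim1/N_{i+1}$ for $i<R$.

For $1\le h\le s$, we have $P(N_i+h)-P(N_i)\equiv P(h)-P(0)\pmod{N_i}$. Hence, modulo $1$,
\[
\xi P(N_i+h)-\frac iR\equiv\frac{b_i}{N_i}\bigl(P(h)-P(0)\bigr)+\beta_i\bigl(P(N_i+h)-P(N_i)\bigr)+(\xi-\xi_i)P(N_i+h).
\]
The three terms are $O(s^d/N_1)$, $O(s/N_i)$ and $O(1/N_i)$, so their sum is $O(1/n)$. Since the points $i/R$ are $\eps/4$-dense, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(b)]
Let $T$ be aperiodic, and take $\xi$ and $F$ from Lemma~\ref{l:rot}. Choose a Rokhlin tower with base $B$ and large height $h$ that covers measure more than $1-\eps$. Let $E'$ be the union of the levels $T^xB$, $0\le x<h$, with $\|\xi x\|_\TT<\eps$. By equidistribution, $\mu(E')<3\eps$. Applying the lemma with $\theta=-\xi x$ shows that $\max_{j\in F}A_{I_j}\mathbf 1_{E'}=1$ on every level, except for a number of levels independent of $h$. So this equality holds on a set of measure more than $1-2\eps$.

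We finish with the category argument of del Junco and Rosenblatt \cite{dJR}. In the complete metric space of measurable sets modulo null sets, let
\[
\mathcal O_n=\Bigl\{E:\mu\Bigl(\sup_{j\ge n}A_{I_j}\mathbf 1_E>1-\tfrac1n\Bigr)>1-\tfrac1n\Bigr\}.
\]
This set is open, because each $A_{I_j}$ is continuous on $L^1$. It is dense, because $E\cup E'\in\mathcal O_n$ for every $E$ when $j_0=n$ and $\eps$ is small. By Baire's theorem, the sets $E$ such that both $E$ and $X\setminus E$ belong to every $\mathcal O_n$ are dense. In particular, some of them have arbitrarily small measure. For each such $E$, the averages $A_{I_j}\mathbf 1_E$ have upper limit $1$ and lower limit $0$ almost everywhere.
\end{proof}

\end{document}
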